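\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Products of general quadrics]{Products of general quadrics and\\ the generic rank of curvature tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by degeneration that the pairwise products of any number of general quadrics in $n$ variables span a space of the expected dimension, for every large $n$. This determines exactly the least codimension in which the Gauss equations can be solved for an open set of curvature tensors.
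\end{abstract}
\maketitle

\section*{Introduction}

The Gauss equations express the curvature tensor of an $n$-dimensional submanifold of $\mathbb R^{n+r}$ as a sum of $r$ terms, one for each component of the second fundamental form. It is a classical problem to find how large $r$ must be for these sums to fill an open set of curvature tensors, and how small it must be for the sum to determine the second fundamental form. Berger, Bryant and Griffiths~\cite{BBG} showed that the equations can always be solved if $r\geq\binom{n-1}2+2$, and they proved rigidity of general embeddings for $r$ up to about $n$. Codimension two was studied by Agaoka~\cite{Ag}, and bounds for sums with signs are given in~\cite{DFGG}.

By duality, this is a question about the pairwise products of general quadrics. In that form it is the first case of the problem of finding the Hilbert function of an algebra generated by general forms, see Fr\"oberg and Lundqvist~\cite{FL} and Boij and Conca~\cite{BC}. The count of parameters is known to give the wrong answer for eight quadrics in four variables. We prove that it gives the right answer for every number of quadrics once $n$ is large. The critical codimension is then exactly
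\[
 r(n)=\binom{n+1}2-\left\lfloor\frac{\sqrt{8\binom{n+3}4+1}-1}{2}\right\rfloor
 \sim\frac{3-\sqrt3}{6}\,n^2,
\]
and a general second fundamental form of codimension at most $r(n)-2$ is determined by its curvature. Our lower bound on $n$ is effective but very large, and we do not classify the exceptions below it.

The proof combines two degenerations. The first one gives an induction on the number of variables, as in the Horace method~\cite{Hi}; following~\cite{BO}, we restrict to a subspace of codimension larger than one. This induction is not sharp, since it wastes $O(n^2)$ products at each step. To pay for the waste we specialize the quadrics so that they restrict to too small a system on a subspace of dimension about $n^{4/5}$. The cokernel of the multiplication map is then large, but it is supported on that subspace and we know it exactly. The second degeneration shows that every relation pairs non-trivially with every linear form on this cokernel, so that a first order deformation has maximal rank. The idea of setting aside a small structure to correct an approximate solution is that of the absorbing method in combinatorics~\cite{RRS}.

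Sections~1 and~2 fix the notation and state the results. Section~3 contains the inductive step, which is used in Section~4 to compute the products of the specialized quadrics. The estimates needed for transversality are in Section~5, and the theorems are proved in Section~6. Section~7 concerns small values of $n$.

\section{Notation}

We work over $\cc$. Let $V$ be a vector space of dimension $n$, let $S=\bigoplus S_d$ be its symmetric algebra, and put
\[
 N:=\dim S_2=\binom{n+1}2,\qquad M:=\dim S_4=\binom{n+3}4 .
\]
For subspaces $P,Q\subseteq S$ we write $PQ$ for the span of the products of their elements. Let $u=(u_1,\dots,u_m)\in S_2^m$ be a tuple of quadrics, with span $U$. The multiplication map
\[
 \mu_u:\Sym^2\cc^m\to S_4,\qquad f=(f_{ij})\mapsto\sum f_{ij}u_iu_j
\]
is defined on symmetric matrices, and its image is $U^2$. The elements of its kernel are the \emph{relations} of $u$. If the $u_i$ are independent we view the relations as a subspace $K(U)\subseteq\Sym^2U$. The \emph{support} of a relation $f$ is the smallest subspace $H\subseteq U$ with $f\in\Sym^2H$; its dimension is $\rk f$. The rank of $\mu_u$ is lower semicontinuous in $u$.

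Whenever a decomposition $V=A\oplus Y$ is given, $I$ denotes the ideal generated by $Y$ and $\pi:S\to\Sym A$ the projection with kernel $I$. Thus
\begin{equation}\label{dec}
 I_2=YV,\qquad I_4=I_2^2\oplus Y\Sym^3A,\qquad S_4=I_4\oplus\Sym^4A .
\end{equation}

\section{The maximal rank theorem}

\begin{theorem}\label{main}
There is an integer $n_0$ such that, for $n\geq n_0$ and $0\le m\leq N$, a general subspace $U\subseteq S_2$ of dimension $m$ satisfies
\[
 \dim U^2=\min\left\{\binom{m+1}2,\binom{n+3}4\right\}.
\]
\end{theorem}

We now translate this into the language of curvature. Let $\Curv(V)$ be the space of $4$-linear forms on $V$ with the symmetries of the Riemann tensor. Its dimension is $n^2(n^2-1)/12=\binom{N+1}2-M$. We regard $S_2^*$ as the space of symmetric bilinear forms on $V$. The Gauss equations define the map $\gamma_r:(S_2^*)^r\to\Curv(V)$,
\[
 \gamma_r(h_1,\dots,h_r)(x,y,z,t)=\sum_{i=1}^r\bigl(h_i(x,z)h_i(y,t)-h_i(x,t)h_i(y,z)\bigr),
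\]
which is invariant under the orthogonal group $O(r)$.

\begin{theorem}\label{gauss}
Let $n\geq n_0$ and $1\leq r\leq N$.
\begin{enumerate}
\item The image of $\gamma_r$ has dimension $\min\{rN-\binom r2,\ n^2(n^2-1)/12\}$. In particular $\gamma_r$ is dominant if and only if $r\geq r(n)$.
\item If $r\leq r(n)-2$ and $h$ is general, then $\gamma_r^{-1}(\gamma_r(h))$ is the $O(r)$-orbit of $h$.
\end{enumerate}
The same holds over $\mathbb R$, where dominant means that the image has non-empty interior.
\end{theorem}

The link between the two statements is the following form of Terracini's Lemma.

\begin{lemma}\label{terracini}
Let $h_1,\dots,h_r$ be independent, let $U\subseteq S_2$ be their annihilator, and let $T$ be the image of the differential of $\gamma_r$ at $h$. Then
\[
 \dim T=rN-\binom r2-(M-\dim U^2),
\]
and $T$ determines the subspace $K(U)\subseteq\Sym^2S_2$.
\end{lemma}
\begin{proof}
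For a symmetric bilinear form $Q$ on $S_2$ put $\kappa(Q)(x,y,z,t)=Q(xz,yt)-Q(xt,yz)$, so that $\gamma_r(h)=\kappa(\sum h_i^2)$. The kernel of $\kappa$ consists of the forms $q_\lambda(u,u')=\lambda(uu')$ with $\lambda\in S_4^*$. We have $T=\kappa(\mathcal Q)$, where $\mathcal Q$ is the space of forms vanishing on $U\times U$. It has dimension $rN-\binom r2$, and $q_\lambda\in\mathcal Q$ if and only if $\lambda(U^2)=0$. This gives the formula. The annihilator of $\kappa^{-1}(T)=\mathcal Q+\ker\kappa$ in $\Sym^2S_2$ is $K(U)$.
\end{proof}

\section{The inductive step}

We will add two variables at a time, together with a space $L$ of quadrics in the ideal that they generate. In this section we construct $L$.

\subsection{A criterion for surjectivity}
The first half of the next proof is the usual Harder--Narasimhan argument. For a related use of invariance see~\cite{TC}.

\begin{lemma}\label{criterion}
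Let $L\otimes E\to T$ be a map of finite-dimensional representations of a group $G$, let $E'\subseteq E$ be invariant, and let $\alpha,\beta\geq0$. Assume that
\begin{equation}\label{ineq}
 \codim_T(HE+H'E')\leq\alpha\dim(H'/H)+\beta\dim(L/H')
\end{equation}
for all invariant subspaces $H\subseteq H'\subseteq L$. Let $m\geq k\geq\alpha+\dim L$ and $m\geq\beta+\dim L$. Then $\sum Lu_i=T$ for general $u_1,\dots,u_k\in E$ and $u_{k+1},\dots,u_m\in E'$.
\end{lemma}
\begin{proof}
For an arbitrary pair of subspaces $P=(H\subseteq H')$ let $e(P)$ be the left side of~\eqref{ineq} minus the right side. We have $e(P_1+P_2)+e(P_1\cap P_2)\geq e(P_1)+e(P_2)$. So the pairs maximizing $e$ are closed under sums, and the largest one is invariant. Hence~\eqref{ineq} holds for all pairs.

For $0\neq\lambda\in T^*$ let $H=\{l:\lambda(lE)=0\}$ and $H'=\{l:\lambda(lE')=0\}$, of codimensions $j\geq j'$ in $L$. The pairs with these codimensions form a flag variety of dimension at most $j\dim L$, and $\lambda$ vanishes on $HE+H'E'$. So the points $[\lambda]\in\pp(T^*)$ with given $j,j'$ form a set of dimension at most
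\[
 j\dim L+\alpha(j-j')+\beta j'-1<kj+(m-k)j'.
\]
The right side is the number of linear conditions imposed on $u$ by $\lambda(\sum Lu_i)=0$. Hence no such $\lambda$ exists for general $u$.
\end{proof}

\subsection{Blocks}
Let $X=\langle x,y\rangle$. A \emph{block} of size $b$ is a space $B$ of $b$ further variables, identified with the representation $\Sym^{b-1}X$ of $SL(X)$. Let $L_B\subseteq XB$ be the summand isomorphic to $\Sym^bX$. For a suitable basis $v_1,\dots,v_b$ of $B$,
\[
 L_B=\langle xv_1,\ xv_2-yv_1,\ \dots,\ xv_b-yv_{b-1},\ yv_b\rangle .
\]
Any two blocks, distinct or not, satisfy
\begin{equation}\label{two}
 L_BB'+L_{B'}B=XBB'.
\end{equation}
Indeed, the left side contains $xv_1B'$. If it contains $xv_iB'$, then it contains $yv_iB'$, because of $L_{B'}v_i$, and then $xv_{i+1}B'$, because of $L_BB'$.

Let $W$ be a direct sum of blocks of size at least $6$. Put
\[
 w:=\dim W,\qquad L_W:=\bigoplus L_B,\qquad \ell:=\dim L_W .
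\]
There are $\ell-w$ blocks, so $w<\ell\leq 7w/6$. Let $G$ be the product of $SL(X)$ and the torus that rescales the blocks. The $G$-modules $L_B$ and $\Sym^2X$ are irreducible and pairwise non-isomorphic. Thus an invariant subspace of their sum is a sum of some of them.

\begin{lemma}\label{count}
Let $A\subseteq W$ be a sum of blocks of size $6$, of dimension $a\geq0$, and let $E'\subseteq\Sym^2W$ be spanned by the monomials not in $\Sym^2A$. Let $H\subseteq H'\subseteq L_W$ be invariant.
\begin{enumerate}
\item The codimension of $H\Sym^2W+H'E'$ in $X\Sym^3W$ is at most $\alpha_0\dim(H'/H)+\beta_0\dim(L_W/H')$, where
\[
 \alpha_0=\frac27a(a+1)+w+1,\qquad\beta_0=\frac{w^2(w+1)}{3\ell}+w+1 .
\]
\item The codimension of $HW$ in $X\Sym^2W$ is at most $(w^2/\ell+1)\dim(L_W/H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Give a variable $v$ in a block $B$ of size $b$ the weight $\omega(v)=1+1/b\leq 7/6$. The weights in $B$ add up to $\dim L_B$. To the factor $v$ of a cubic monomial $vv'v''$ we assign the charge
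\[
 c(v;v'v'')=\frac23+\frac{w}{3\ell}\bigl(2\omega(v)-\omega(v')-\omega(v'')\bigr).
\]
The three charges of a monomial lie in $[0,1]$ and add up to $2$. Summing over quadratic monomials $q$, and using $w/\ell\geq6/7$ in the second sum, we get
\begin{equation}\label{charges}
 \sum_{q}c(v;q)=\frac{w^2(w+1)}{3\ell}\,\omega(v),\qquad
 \sum_{q\in\Sym^2A}c(v;q)\leq\frac27a(a+1)\,\omega(v).
\end{equation}

Call the factor $v\in B$ of $vv'v''$ \emph{active} if $L_B\subseteq H$, or if $L_B\subseteq H'$ and $v'v''\in E'$. This depends only on the blocks $B,B',B''$ of the three factors. Let $D=H\Sym^2W+H'E'$, and consider the summand $XBB'B''$ of $X\Sym^3W$.
\begin{itemize}
\item If at least two factors are active, the summand lies in $D$ by~\eqref{two}.
\item If only the factor from $B$ is active, then $B\neq B',B''$, and $D$ contains $L_BB'B''$. This has codimension at most $\dim BB'B''$ in the summand.
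\item If no factor is active, the codimension is at most $2\dim BB'B''$.
\end{itemize}
So $\codim D$ is at most the total charge of the inactive factors of all cubic monomials.

A variable $v\in B$ occurs $1+\deg_vq$ times in $vq$, and $\sum_q\deg_vq=w+1$. By~\eqref{charges}, its inactive occurrences have total charge at most $\beta_0\omega(v)$. If $L_B\subseteq H'$ this improves to $\alpha_0\omega(v)$, and if $L_B\subseteq H$ there are none. Summing over $v$ proves (1).

(2) Suppose that there are $e$ blocks with $L_B\not\subseteq H$, containing $p$ variables in all. Then $\dim(L_W/H)=p+e$. By~\eqref{two} the codimension is
\[
 p(p+1)+p\bigl(2(w-p)-\dim H\bigr)=p(2w-\ell+e)+p .
\]
It remains to see that $p(2w-\ell+e)\leq(p+e)w^2/\ell$ for $0\le e\le\ell-w$. Both sides are affine in $e$. For $e=0$ the inequality follows from $(2w-\ell)\ell\leq w^2$, and for $e=\ell-w$ from $p\leq w$.
\end{proof}

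\subsection{Two ways of adding variables}
The new variables $X$ can be added either to $Y$ or to $A$.

\begin{lemma}\label{stepY}
Let $V=A\oplus Y$ and $Y=Y'\oplus X$, where $a=\dim A$ is a multiple of $6$ and $w=\dim(A\oplus Y')\geq a+6$. Let $\ell,k,m$ be integers with
\[
 w+\frac a6<\ell\leq\frac{7w}6,\qquad m\geq k\geq\frac27a^2+4w,\qquad m\geq\frac{w^3}{3\ell}+9w .
\]
Then there is a subspace $L\subseteq XV$ of dimension $\ell+3$ such that $\sum Lu_i=XS_3$ for general $u_1,\dots,u_k\in S_2$ and $u_{k+1},\dots,u_m\in I_2$.
\end{lemma}
\begin{proof}
Split $A$ into blocks of size $6$, and $Y'$ into $\ell-w-a/6$ blocks of size at least $6$. Put $W=A\oplus Y'$ and $L=L_W\oplus\Sym^2X$. We apply Lemma~\ref{criterion} with $E=S_2$, $E'=I_2$ and $T=XS_3$.

Let $H\subseteq H'\subseteq L$ be invariant, and put $j'=\dim(L/H')$. We bound the codimension of $HS_2+H'I_2$ in each degree with respect to $X$. Degree one is covered by Lemma~\ref{count}(1). In degree two, $H'XW$ contains $(\Sym^2X)BB'$ whenever $L_B,L_{B'}\subseteq H'$, so the codimension is at most $3wj'$. Degrees three and four together have dimension $4w+5$. They lie in $H'XV$ if $\Sym^2X\subseteq H'$; otherwise $j'\geq3$ and $4w+5\leq2wj'$.

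Thus~\eqref{ineq} holds with $\alpha=\alpha_0$ and $\beta=\beta_0+5w$. Since $w\geq 6$, we have $\alpha+\ell+3\leq\frac27a^2+4w$ and $\beta+\ell+3\leq w^3/(3\ell)+9w$.
\end{proof}

\begin{lemma}\label{stepA}
Let $V=A\oplus Y$ and $A=A'\oplus X$, with $w=\dim Y\geq6$ and $s=\dim A'\leq w$. Let $\ell,m$ be integers with
\[
 w<\ell\leq\frac{7w}6,\qquad m\geq\frac{w^3/3+sw^2}{\ell}+9w .
\]
Then there is a subspace $L\subseteq XY$ of dimension $\ell$ such that $\sum Lu_i=XV\Sym^2Y$ for general $u_1,\dots,u_m\in I_2$.
\end{lemma}
\begin{proof}
Split $W=Y$ into $\ell-w$ blocks of size at least $6$, put $L=L_W$, and let $G$ act trivially on $A'$. The target is
\[
 X\Sym^3Y\oplus A'X\Sym^2Y\oplus(\Sym^2X)\Sym^2Y .
\]
By Lemma~\ref{count}, with $a=0$, the codimension of $HI_2$ for invariant $H$ is at most $\beta\dim(L/H)$, where $\beta=\beta_0+(s+2)(w^2/\ell+1)$. As $m\geq\beta+\ell$, Lemma~\ref{criterion} applies with $E=E'=I_2$, $\alpha=0$ and $k=m$.
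\end{proof}

\section{Computing the products of the specialized quadrics}

Let $V=A\oplus Y$, where $a=\dim A$ is a multiple of $6$ and $n\geq a+7$. Put
\[
 k:=\left\lceil\frac27a^2\right\rceil+4n,\qquad
 \varphi(s):=\sqrt{\frac{s^4}{12}-\frac{a^4}{588}}\quad(s\geq a).
\]
We have $\varphi(s)\geq2s^2/7$, with equality for $s=a$. Moreover
\begin{equation}\label{slope}
 s+\frac a6\leq 2\varphi'(s)=\frac{s^3}{3\varphi(s)}\leq\frac{7s}6\qquad(s\geq a,\ s>0).
\end{equation}
Only the first inequality needs a proof. It is clear for $a=0$. Otherwise we scale to $a=1$, where it follows from
\[
 \Bigl(s+\frac16\Bigr)^2\Bigl(s^4-\frac1{49}\Bigr)\leq s^6+\frac{s^5}3+\frac{s^4-1}{36}\leq\frac43s^6 .
\]

\begin{proposition}\label{fillI}
Let $m\geq\lceil\varphi(n)\rceil+16n$. For general $u_1,\dots,u_k\in S_2$ and $u_{k+1},\dots,u_m\in I_2$, the products $u_iu_j$ with $j>k$ span $I_4$.
\end{proposition}
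\begin{proof}
The property is open and is preserved by appending elements of $I_2$. We keep $A$ and $k$ fixed, and prove it for
\[
 m_w:=\lceil\varphi(w)\rceil+4n+12w
\]
quadrics in $w$ variables, where $a+6\leq w\leq n$ and $w\equiv n\pmod 2$.

If $w\leq a+7$, then $m_w-k\geq12w\geq\dim I_2$, so the last quadrics span $I_2$. By~\eqref{dec} it suffices to have $A\langle\pi(u_1),\dots,\pi(u_k)\rangle=\Sym^3A$. Split $A$ into two halves $A_1,A_2$. The equality holds when the $\pi(u_i)$ span $\Sym^2A_1\oplus\Sym^2A_2$, whose dimension is $a^2/4+a/2\leq k$.

To pass from $w$ to $w+2$, put $\delta=\varphi(w+2)-\varphi(w)$. By~\eqref{slope} we have $w+a/6\leq\delta\leq2w$. Let
\[
 \ell=\min\{\lceil\delta\rceil+1,\lfloor7w/6\rfloor\}.
\]
Then $w+a/6<\ell\leq7w/6$ and $m_w+\ell+3\leq m_{w+2}$. We claim that $w^3/(3\ell)\leq\varphi(w)+2w$. If $\ell\geq\delta$, this follows from
\[
 2\delta\varphi(w+2)\geq\varphi(w+2)^2-\varphi(w)^2\geq2w^3/3 .
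\]
If $\ell=\lfloor7w/6\rfloor$, then $w^3/(3\ell)\leq\frac27w^2(1+1/\ell)\leq\varphi(w)+w$.

So Lemma~\ref{stepY} applies with $m=m_w$. Take $u_1,\dots,u_{m_w}$ general as in that lemma, and append a basis of $L\subseteq I_2$. The span of the products with $j>k$ contains $XS_3$. By induction it maps onto $I_4/XS_3$.
\end{proof}

From now until the end of the proof of Theorem~\ref{main} we take $n$ large and fix
\begin{equation}\label{choice}
 a:=6\lceil n^{4/5}\rceil,\qquad w:=\dim Y=n-a .
\end{equation}
Then $k=(2/7+o(1))a^2$. The difference $n^2/\sqrt{12}-\varphi(n)$ is of order $a^4/n^2$, that is, of order $n^{6/5}$. Hence
\begin{equation}\label{room}
 \varphi(n)+18n\leq n^2/\sqrt{12}.
\end{equation}

\begin{proposition}\label{fillI2}
If $m\geq\varphi(n)+18n$, the products of $m$ general elements of $I_2$ span $I_2^2$.
\end{proposition}
\begin{proof}
Put $\psi(s)=(w^4/12+sw^3/3+s^2w^2/2)^{1/2}$ and $m_s=\lceil\psi(s)\rceil+17w+s$. Since $\psi(a)^2\leq(n^4-a^4)/12$, we have $m_a\leq\varphi(n)+18n$. We keep $Y$ fixed, and prove the statement for $m_s$ quadrics when $A$ has even dimension $s\leq a$. The case $s=0$ is Proposition~\ref{fillI} for the space $Y$, with $A=0$.

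To pass from $s$ to $s+2$, put $\delta=\psi(s+2)-\psi(s)$ and $\ell=\lceil\delta\rceil$. As $a=o(w)$, we have $\delta=(2/\sqrt3+o(1))w$ uniformly in $s$. Since $1<2/\sqrt3<7/6$, this gives $w<\ell\leq7w/6$. From
\[
 2\delta\psi(s+2)\geq\psi(s+2)^2-\psi(s)^2\geq 2w^3/3+2sw^2
\]
we get $(w^3/3+sw^2)/\ell\leq\psi(s)+2w$. So Lemma~\ref{stepA} applies with $m=m_s$. Take $m_s$ general elements of $I_2$ and append a basis of $L$, which gives $m_s+\ell\leq m_{s+2}$ quadrics. The span of their products contains $XV\Sym^2Y=I_2^2\cap XS_3$. By induction it maps onto the quotient of $I_2^2$ by this subspace.
\end{proof}

\section{Transversality of relations and cokernel}

We show that neither the relations nor the linear forms on the cokernel can have small rank. Both proofs use the next lemma.

\begin{lemma}\label{restrict}
Let $\dim W=d$, let $P\subseteq\Sym^2W$ be a general subspace of dimension at most $0.3\,d^2$, and let $1\leq t\leq d/10$. For every $H\subseteq P$ with $\dim H\leq t^2$ there is a surjection $W\to\cc^{2t}$ such that $H\to\Sym^2\cc^{2t}$ is injective.
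\end{lemma}
\begin{proof}
The quadrics of rank at most $d/5$ form a cone of codimension at least $0.32\,d^2$. So every non-zero $q\in P$ has rank $\rho\geq2t$. Consider the tuples $p_1,\dots,p_t,p'_1,\dots,p'_t\in W^*$ with $q(p_i,p'_j)=0$ for all $i,j$. Those for which the $p_i$ span a space of dimension $t-e$ modulo $\ker q$ have codimension
\[
 e(\rho-t+e)+t(t-e)\geq t^2 .
\]
Since $\dim\pp(H)<t^2$, a general tuple satisfies these equations for no non-zero $q\in H$. It defines the required surjection.
\end{proof}

\subsection{The rank of a relation}

\begin{lemma}\label{relrank}
Let $U\subseteq I_2$ be general of dimension $m\leq0.3\,w^2$. Then every non-zero relation of $U$ has rank larger than $\lfloor w/10\rfloor^2$.
\end{lemma}
\begin{proof}
Let $f$ be a relation of rank $\rho\geq1$, with support $H$. Let $\mathcal F$ be the variety of elements of rank $\rho$ in the kernel of $\Sym^2I_2\to S_4$. Containing a given $\rho$-dimensional subspace imposes $\rho(\dim I_2-m)$ conditions on $U$. As $U$ is general, $\mathcal F$ has at least this dimension at $f$. Its tangent space at $f$ consists of elements of the image of $H\otimes I_2$ in $\Sym^2I_2$ that map to zero in $S_4$. Therefore
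\begin{equation}\label{small}
 \dim HI_2\leq\rho\dim I_2-\rho(\dim I_2-m)=\rho m .
\end{equation}

Suppose that $\rho\leq t^2$, where $t=\lfloor w/10\rfloor$. Modulo $A$, the space $U$ maps isomorphically onto a general subspace of $\Sym^2Y$. By Lemma~\ref{restrict} we can write $Y=Y_1\oplus Y_2$, with $\dim Y_1=2t$, so that $H$ injects into $\Sym^2Y_1$ modulo $A\oplus Y_2$. Then $H\otimes\Sym^2Y_2\to S_4$ is injective, as one sees on the terms of degree two in $Y_1$. Hence $\dim HI_2\geq0.32\,w^2\rho$, contradicting~\eqref{small}.
\end{proof}

\subsection{The rank of a linear form on the cokernel}

\begin{lemma}\label{corank}
Let $U_0\subseteq\Sym^2A$ be general of dimension $k$, and let $\lambda\neq0$ be a linear form on $\Sym^4A$ vanishing on $U_0^2$. Then
\[
 Z_\lambda:=\{u\in U_0:\lambda(u\Sym^2A)=0\}
\]
has codimension larger than $10^{-6}a^2$ in $U_0$.
\end{lemma}
\begin{proof}
Suppose that the codimension is $j\leq10^{-6}a^2$, so that $k-j\geq0.28\,a^2$. Let $\rho\geq1$ be the rank of the form $q_\lambda(u,u')=\lambda(uu')$ on $\Sym^2A$, and let $J$ be its kernel. The image of $U_0$ in $\Sym^2A/J$ is isotropic of dimension $j$. Thus $\rho\geq2j$.

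For fixed $J$, the condition that this image has dimension $j$ is of codimension $(k-j)(\rho-j)$ in the Grassmannian. As $U_0$ is general, the variety $\{\lambda':\rk q_{\lambda'}=\rho\}$ has at least this dimension at $\lambda$. A tangent vector at $q_\lambda$ to the forms of rank $\rho$ vanishes on $J\times J$, so the tangent space at $\lambda$ annihilates $J^2$ (compare~\cite{IK}). Hence
\begin{equation}\label{lower}
 \codim J^2\geq0.28\,a^2(\rho-j).
\end{equation}

Fix a basis of $A$ and a monomial order. Call a quadratic monomial \emph{standard} if it is not the initial monomial of an element of $J$; there are $\rho$ of these. Call a quartic monomial \emph{bad} if each of its factorizations into two quadratic monomials has a standard factor. Then $\codim J^2$ is at most the number of bad monomials.

A bad monomial that is not squarefree can be written $(xy)(xz)$ with $xy$ standard, so there are at most $2a\rho$ of them. A squarefree bad monomial has at least three standard divisors, and each of these divides at most $a^2/2$ squarefree quartic monomials. Thus $\codim J^2\leq\rho(a^2/6+2a)$. With~\eqref{lower} this gives $\rho\leq3j$, and in particular $j\geq1$.

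We now choose the basis more carefully. The space $U_0^\perp\subseteq\Sym^2A^*$ is general of dimension at most $0.3\,a^2$. Its subspace $U_0^\perp\cap J^\perp$ has dimension $\rho-j\leq2j\leq t^2$, where $t=\lfloor a/300\rfloor$. By Lemma~\ref{restrict} there is a subspace $A_1\subseteq A$ of dimension $2t$ such that $\Sym^2A_1\to\Sym^2A/J$ has rank at least $\rho-j$. Take a lexicographic order whose $2t$ smallest variables span $A_1$. Then at most $j$ standard monomials lie outside $\Sym^2A_1$.

A squarefree bad monomial with at most two variables in $A_1$ has at least two standard divisors outside $\Sym^2A_1$. There are at most $ja^2/4$ such monomials. Any other squarefree bad monomial is the product of a standard monomial, a variable of $A_1$ and one more variable. There are at most $2ta\rho$ of these. Altogether
\[
 \codim J^2\leq\frac{ja^2}4+2(t+1)a\rho\leq j(0.27\,a^2+6a).
\]
As $\rho-j\geq j\geq1$ and $a$ is large, this contradicts~\eqref{lower}.
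\end{proof}

\section{The proof of the theorems}

The last ingredient is a standard argument on spaces of matrices, which goes back to Flanders~\cite{Fl}.

\begin{lemma}\label{deform}
Let $u\in S_2^m$, with span $U$. Assume that for every relation $f\neq0$ of $u$, and every non-zero $\lambda\in S_4^*$ vanishing on $U^2$, there is $g\in S_2^m$ with $\lambda(\sum f_{ij}g_iu_j)\neq0$. Then the multiplication map of a general $m$-tuple has maximal rank.
\end{lemma}
\begin{proof}
Let $F_\varepsilon$ be a polynomial family of linear maps whose derivative at $0$ induces a map $\ker F_0\to\operatorname{coker}F_0$ of rank $e$. Writing $F_\varepsilon$ in block form one sees that
\begin{equation}\label{jump}
 \rk F_\varepsilon\geq\rk F_0+e\quad\text{for general }\varepsilon .
\end{equation}
The derivative of $\mu_{u+\varepsilon g}$ induces a map
\[
 D_g:\ker\mu_u\to S_4/U^2,\qquad f\mapsto2\sum f_{ij}g_iu_j,
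\]
which depends linearly on $g$. Choose $g$ so that $\rk D_g$ is as large as possible. By~\eqref{jump}, applied to $D_g+\varepsilon D_{g'}$, every $D_{g'}$ maps the kernel of $D_g$ into the image of $D_g$. By hypothesis this is possible only if $D_g$ is injective or surjective. Now apply~\eqref{jump} to $\mu_{u+\varepsilon g}$.
\end{proof}

\subsection{Products of quadrics}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m^-$ be the largest integer with $\binom{m^-+1}2\leq M$. Injectivity of the multiplication map passes to smaller tuples and surjectivity to larger ones. So we may assume that $m\in\{m^-,m^-+1\}$. With the choices~\eqref{choice} we then have
\[
 n^2/\sqrt{12}\leq m\leq0.3\,w^2,\qquad\binom{m+1}2\leq M+m .
\]
By~\eqref{room}, Propositions~\ref{fillI} and~\ref{fillI2} both apply to $m$.

Fix a general $U_0\subseteq\Sym^2A$ of dimension $k$, and put $j_0=\lfloor10^{-6}a^2\rfloor$. For a symmetric matrix $f$ and $\theta\in U_0^m$, let $\langle f\theta\rangle\subseteq U_0$ be the span of the quadrics $\sum_jf_{ij}\theta_j$. Consider two conditions on a tuple $u\in(U_0\oplus I_2)^m$:
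\begin{enumerate}
\item[(a)] $U^2=U_0^2\oplus I_4$;
\item[(b)] for every relation $f\neq0$ of $u$, the space $\langle f\pi(u)\rangle$ has codimension less than $j_0$ in $U_0$.
\end{enumerate}
Condition (a) is open, because $U^2\subseteq U_0^2\oplus I_4$ always holds. It is satisfied by some tuple, by Proposition~\ref{fillI} and the generality of $U_0$. Condition (b) is open, because the pairs $(u,[f])$ violating it form a closed set, which is proper over the space of tuples.

We find a tuple satisfying (b) by a second degeneration. Let $v\in I_2^m$ be general, and let $K$ be its space of relations. By Proposition~\ref{fillI2} and~\eqref{dec},
\[
 \dim K\leq m+w\binom{a+2}3+\binom{a+3}4=O(a^3n).
\]
Let $f\in K$ have rank $\rho>0$. By Lemma~\ref{relrank} we have $\rho>\lfloor w/10\rfloor^2>k$. The $\theta\in U_0^m$ for which $\langle f\theta\rangle$ has codimension at least $j_0$ in $U_0$ form a determinantal variety of codimension
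\[
 j_0(\rho-k+j_0)\geq j_0\bigl(\lfloor w/10\rfloor^2-k\bigr).
\]
The right side is of order $a^2n^2$, so it exceeds $\dim K$, since $a=o(n)$. Hence a general $\theta$ lies in none of these varieties. Fix such a $\theta$ and put $u(\varepsilon)=v+\varepsilon\theta$. Consider the pairs $(\varepsilon,[f])$ such that $f$ is a relation of $u(\varepsilon)$ and $\codim\langle f\theta\rangle\geq j_0$. They form a closed set, proper over the affine line, with empty fibre over $0$. So the general fibre is empty. As $\pi(u(\varepsilon))=\varepsilon\theta$, the tuple $u(\varepsilon)$ satisfies (b) for general $\varepsilon$.

A general $u\in(U_0\oplus I_2)^m$ therefore satisfies both conditions. Let $f\neq0$ be a relation of $u$, and let $\lambda\neq0$ vanish on $U^2$. By (a) we have $\lambda=\bar\lambda\circ\pi$, where $\bar\lambda\neq0$ vanishes on $U_0^2$. By (b) and Lemma~\ref{corank}, the space $\langle f\pi(u)\rangle$ is not contained in $Z_{\bar\lambda}$. So there are an index $i$ and a quadric $g_i\in\Sym^2A$ with $\lambda(g_i\sum_jf_{ij}u_j)\neq0$. Lemma~\ref{deform} concludes the proof.
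\end{proof}

\subsection{The Gauss equations}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Put $m=N-r$, so that $rN-\binom r2=\binom{N+1}2-\binom{m+1}2$. Part (1) follows from Lemma~\ref{terracini} and Theorem~\ref{main}, since $r(n)=N-m^-$.

Now let $r\leq r(n)-2$, that is, $m\geq m^-+2$. Let $h$ be general, with annihilator $U$. A general hyperplane $U_1\subset U$ satisfies $U_1^2=S_4$, so $\Sym^2U=K(U)+\Sym^2U_1$. It follows that $K(U)$ is not contained in $\Sym^2U_2$ for any hyperplane $U_2\subset U$. Otherwise the product of the equations of $U_1$ and $U_2$ would vanish on all of $\Sym^2U$.

Suppose that $\gamma_r(h')=\gamma_r(h)$. By generic smoothness, the differentials of $\gamma_r$ at $h$ and $h'$ have the same image, of dimension $rN-\binom r2$. This forces the $h'_i$ to be independent. If $U'$ is their annihilator, Lemma~\ref{terracini} gives $K(U)=K(U')\subseteq\Sym^2(U\cap U')$, whence $U'=U$. The form $\sum h_i^2-\sum h_i'^2$ lies in $\ker\kappa$ and vanishes on $U\times U$. It is zero, because $U^2=S_4$. So the matrix relating the two bases $h$ and $h'$ of $U^\perp$ is orthogonal.

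Finally, real tuples are Zariski dense, so the differential of the real map has the same generic rank. This gives (1) over $\mathbb R$. In (2), the orthogonal matrix is real if $h$ and $h'$ are real.
\end{proof}

\section{Few variables}

Some hypothesis on $n$ is needed in Theorem~\ref{main}, as the following known example shows (see~\cite{Ag,BC}). Let $n=4$ and $m=8$. Then $U^\perp$ is a general pencil of quadratic forms, so it can be diagonalized. In the corresponding coordinates $U$ contains the six monomials $x_ix_j$ with $i<j$. The equalities
\[
 (x_1x_2)(x_3x_4)=(x_1x_3)(x_2x_4)=(x_1x_4)(x_2x_3)
\]
give two independent relations. Hence $\dim U^2\leq34$, while the expected value is $35$.

Our proof does not decide whether there are further exceptions with $n<n_0$. For every $n\geq7$, however, Proposition~\ref{fillI} with $a=0$ shows that the products of $\lceil n^2/\sqrt{12}\rceil+16n$ general quadrics span all quartics.

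\end{document}
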